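\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sym}[1]{\mathfrak{S}_{#1}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\up}[1]{{\uparrow^{#1}}}

\title[Powers of Young permutation modules via stabilizers]{Symmetric and exterior powers of Young permutation modules via stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M^\lambda$ be a Young permutation module over a field of positive characteristic. We give short proofs of Jiang's theorems on the complexities of symmetric and exterior powers of projective modules, the indecomposable exterior powers of $M^\lambda$, the summands of largest complexity in powers of $M^\lambda$, and the Scott summands of the two squares of $M^\lambda$. The proofs work directly with the stabilizers of sets and multisets of basis vectors.
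\end{abstract}
\maketitle

\section{Introduction}

Let $\F$ be a field of characteristic $p>0$ and $G$ be a finite group. The complexity $c_G(M)$ of an $\F G$-module $M$ is the polynomial rate of growth of its minimal projective resolution \cite{AE}. Benson and Lim \cite[Lemma 1]{BL} bounded the complexities of the symmetric and exterior powers of a free module. Jiang \cite{J} found the exact values for all projective modules, and went on to study the powers of the Young permutation modules $M^\lambda$ of $\sym{n}$. The four theorems below are his, and our aim is to give simpler proofs of them. We write $\nu_p$ for the $p$-adic valuation and $\rk G$ for the $p$-rank of $G$.

\begin{thmx}\label{A}
For a projective $\F G$-module $P\neq0$ and an integer $a>1$, the complexity of $S^aP$ is $\min\{\nu_p(a),\rk G\}$. So is that of $\Lambda^aP$, provided that $a\leq\dim P$.
\end{thmx}

The next two theorems concern the Young modules $Y^\mu$. The notation $N\mid M$ means that $M$ has a direct summand isomorphic to $N$.

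\begin{thmx}\label{B}
Let $\lambda\vdash n$. Let $V$ be $S^aM^\lambda$ with $a>1$, or $\Lambda^2M^\lambda$ with $\lambda\neq(n)$. Then $Y^\mu\mid V$ and $c_{\sym n}(Y^\mu)=c_{\sym n}(V)$ for an explicit partition $\mu$, given in Propositions \ref{symm} and \ref{ext}.
\end{thmx}

For $\lambda=(\lambda_1,\ldots,\lambda_\ell)$, let $q_i$ and $r_i$ be the quotient and remainder of $\lambda_i$ on division by $p$.

\begin{thmx}\label{C}
Suppose that $\lambda\vdash n$ has exactly two non-zero remainders $r_i$, equal to $p-1$ and $1$. Let $\mu$ be the partition obtained by sorting $(pq_1,\ldots,pq_\ell,p)$. Let $V=S^pM^\lambda$, or let $p=2$ and $V=\Lambda^2M^\lambda$. Then the indecomposable summands of $V$ of complexity $c_{\sym n}(V)$ are precisely the Young modules $Y^{p\kappa}$ with $Y^{p\kappa}\mid M^\mu$. The partitions $\kappa$ that occur are given by \eqref{labels}.
\end{thmx}

\begin{thmx}\label{D}
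For every $\lambda\vdash n$, the Scott modules that are summands of $S^2M^\lambda$ or $\Lambda^2M^\lambda$ have the vertices and multiplicities listed in Theorem \ref{scott}.
\end{thmx}

We also reprove Jiang's classification of the indecomposable exterior powers of $M^\lambda$ (Theorem \ref{indec}).

Several ingredients come from \cite{J}: the orbit counting behind Theorem \ref{A}, the decomposition of a power into monomial modules, the choices of tabloids in Sections 5 and 6, the use of Donkin's criterion to exclude a summand, and the indexing by matrices in Section 9. The simplifications are as follows.
\begin{enumerate}
\item[(1)] Complexities are read off from stabilizers, so Brauer quotients are not needed.
\item[(2)] One invariant, the set of rows in which a point appears, controls the stabilizers in Sections 5 and 7. It produces a whole Young permutation module of largest complexity as a summand of $S^aM^\lambda$, and no classification of Young Scott modules is needed.
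\item[(3)] In Theorem \ref{C}, a count of fixed points treats all primes together. It replaces the classification of the elementary abelian subgroups of maximal rank in $\sym n$.
\item[(4)] The conjugacy theorem behind Theorem \ref{D}, which occupies \cite[Section 8]{J}, follows by asking on which orbits a group can act transitively while fixing all other points.
\end{enumerate}
No result of \cite{J} is assumed. Theorems \ref{A}--\ref{D} use only the standard facts and the two theorems on Young modules stated in Section 2, all of which are also used in \cite{J}.

Section 2 contains the preliminaries, and Section 3 proves Theorem \ref{A}. Indecomposable exterior powers are treated in Section 4. The two halves of Theorem \ref{B} are proved in Sections 5 and 6, and Theorem \ref{C} in Section 7. Section 8 distinguishes the $p$-subgroups needed for the proof of Theorem \ref{D} in Section 9.

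\section{Notation and Preliminaries}

Modules are finite-dimensional left modules. The trivial $\F H$-module is $\F_H$, and arrows denote induction and restriction.

\subsection{Complexities and Scott modules}
The following facts are standard; see \cite{AE} and \cite[Chapter 5]{Ben}.
\begin{enumerate}
\item[(C1)] $c_G(M\oplus N)=\max\{c_G(M),c_G(N)\}$, and $c_G(N\up G)=c_H(N)$ for an $\F H$-module $N$ with $H\leq G$.
\item[(C2)] A one-dimensional $\F G$-module has complexity $\rk G$. A module has complexity $0$ exactly when it is projective.
\item[(C3)] $c_G(M)$ is the maximum of $c_E(M{\downarrow_E})$ over the elementary abelian $p$-subgroups $E$ of $G$.
\end{enumerate}
If $K\leq J\leq G$ and $p\nmid|J:K|$, then $\F_J\mid\F_K\up J$, whence
\begin{equation}\label{index}
\F_J\up G\mid \F_K\up G.
\end{equation}

For a $p$-subgroup $Q$ of $G$, the Scott module $Sc(Q)$ is indecomposable, has vertex $Q$, contains a non-zero $G$-fixed vector, and depends only on the conjugacy class of $Q$. It is a summand of $\F_K\up G$ whenever $Q$ is a Sylow $p$-subgroup of $K\leq G$; see \cite{Bur} or \cite[Chapter 4, \S8]{NT}.

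\subsection{Powers of permutation modules}
Let $X$ be a finite $G$-set. The monomials in $S^a(\F X)$ correspond to the multisets of size $a$ in $X$. Up to sign, those in $\Lambda^a(\F X)$ correspond to the subsets of size $a$. Grouping them into orbits gives
\begin{equation}\label{orbits}
S^a(\F X)\cong\bigoplus_{T}\F_{G_T}\up G,\qquad
\Lambda^a(\F X)\cong\bigoplus_{T}\varepsilon_T\up G.
\end{equation}
Here $T$ runs over orbit representatives of multisets in the first sum and of subsets in the second, $G_T$ is the stabilizer of $T$, and $\varepsilon_T$ is the sign of the action of $G_T$ on $T$. By (C1) and (C2), \emph{the complexity of either power is the largest rank of a stabilizer $G_T$ in its decomposition}.

\subsection{Combinatorics}
Compositions may have zero parts. For a composition $\eta$, let $|\eta|$ be the sum of its parts and $\overline\eta$ be the partition obtained by sorting them. Sums of compositions are taken part by part, and $\unlhd$ is the dominance order. The Young subgroup $\sym\eta$ has rank $\sum_i\lfloor\eta_i/p\rfloor$. For the partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$ under discussion, we put $\rho=\rk\sym\lambda=\sum_iq_i$.

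Let $\mathbf n=\{1,\ldots,n\}$. A $\lambda$-tabloid is a map $u:\mathbf n\to\{1,\ldots,\ell\}$ whose $i$th row $u^{-1}(i)$ has size $\lambda_i$. The action of $\sym n$ is given by $(gu)(gx)=u(x)$, and $M^\lambda\cong\F_{\sym\lambda}\up{\sym n}$ has the tabloids as a basis.

Let $\mathcal M_\lambda$ be the set of $\ell\times\ell$ matrices of non-negative integers whose $i$th row and $i$th column both sum to $\lambda_i$, for every $i$. For tabloids $u,v$, put
\[\Omega_{ij}=u^{-1}(i)\cap v^{-1}(j),\qquad A(u,v)=(|\Omega_{ij}|)\in\mathcal M_\lambda.\]
The next lemma is the usual description of double cosets of Young subgroups \cite[Section 1.3]{JK}, adapted to unordered pairs.

\begin{lem}\label{pairs}
The $\sym n$-orbits of multisets $\{u,v\}$ of tabloids correspond bijectively to the classes $\{A,A^t\}$ in $\mathcal M_\lambda$, via $A=A(u,v)$. We have $u=v$ exactly when $A$ is diagonal. The ordered pair $(u,v)$ has stabilizer $L=\prod_{i,j}\sym{\Omega_{ij}}$. The stabilizer $K$ of $\{u,v\}$ equals $L$, unless $A$ is symmetric and not diagonal. In that case $|K:L|=2$ and
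\[K=\prod_i\sym{\Omega_{ii}}\times\Big(\Big(\prod_{i<j}\sym{\Omega_{ij}}\Big)\wr C_2\Big),\]
where $C_2$ interchanges $\Omega_{ij}$ and $\Omega_{ji}$ for all $i<j$.
\end{lem}

\begin{proof}
An ordered pair $(u,v)$ amounts to the labelled decomposition $(\Omega_{ij})$ of $\mathbf n$, and two decompositions are conjugate exactly when their corresponding pieces have equal sizes. Reversing the pair transposes $A$. A permutation interchanges $u$ and $v$ exactly when it maps $\Omega_{ij}$ onto $\Omega_{ji}$ for all $i,j$.
\end{proof}

\subsection{Modules of symmetric groups}
The indecomposable summands of the Young permutation modules are the Young modules $Y^\mu$, $\mu\vdash n$ \cite{Jam}. Every partition has a unique $p$-adic expansion $\mu=\sum_kp^k\mu(k)$ in which each $\mu(k)$ is $p$-restricted, that is, satisfies $0\leq\mu(k)_i-\mu(k)_{i+1}<p$ for all $i$.

\begin{thm}[Donkin {\cite[(3.6)]{Don}}]\label{donkin}
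For a composition $\sigma$ of $n$, we have $Y^\mu\mid M^\sigma$ if and only if $\sigma=\sum_kp^k\alpha_k$ for compositions $\alpha_k$ with $|\alpha_k|=|\mu(k)|$ and $\overline{\alpha_k}\unlhd\mu(k)$.
\end{thm}

\begin{thm}[Hemmer--Nakano {\cite[Theorem 3.3.2]{HN}}]\label{HN}
The complexity of $Y^\mu$ is $(n-|\mu(0)|)/p$.
\end{thm}

Expanding the parts of a composition $\eta$ in base $p$ gives $\eta=\sum_kp^k\eta[k]$, where all parts of $\eta[k]$ are less than $p$. Define
\[\eta^*=\sum_kp^k\,\overline{\eta[k]}.\]

\begin{lem}\label{star}
Let $\eta$ and $\sigma$ be compositions of $n$.
\begin{enumerate}
\item[(i)] $Y^{\eta^*}\mid M^\eta$, and both modules have complexity $\rk\sym\eta$.
\item[(ii)] If $Y^{\eta^*}\mid M^\sigma$, then $\overline{\sigma[k]}\unlhd\overline{\eta[k]}$ for all $k$.
\end{enumerate}
\end{lem}

\begin{proof}
Each $\overline{\eta[k]}$ is $p$-restricted, so the sum defining $\eta^*$ is its $p$-adic expansion. Part (i) follows from Theorem \ref{donkin} with $\alpha_k=\eta[k]$, and from Theorem \ref{HN}. In (ii), the condition $\overline{\alpha_k}\unlhd\overline{\eta[k]}$ makes all parts of $\alpha_k$ less than $p$, which forces $\alpha_k=\sigma[k]$.
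\end{proof}

\section{Proof of Theorem \ref{A}}

One observation supplies the general upper bound.

\begin{lem}\label{bound}
Let $X$ be a non-empty finite $G$-set and $a\geq1$.
\begin{enumerate}
\item[(i)] If a $p$-subgroup $E$ stabilizes a multiset $T$ of size $a$ in $X$, then $|E:E_x|$ divides $a$ for some $x\in T$.
\item[(ii)] If all point stabilizers have rank at most $s$, then $S^a(\F X)$ and $\Lambda^a(\F X)$ have complexity at most $\min\{s+\nu_p(a),\rk G\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The multiset $T$ is a sum of $E$-orbits. Their sizes are powers of $p$, so the smallest size divides all the others, and hence divides $a$. This proves (i). If $E$ is elementary abelian, it follows that $\rk E\leq\rk E_x+\nu_p(a)$. Now (ii) follows from \eqref{orbits}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For an elementary abelian $p$-subgroup $E$, the module $P{\downarrow_E}$ is free, so it is $\F X$ for a non-empty free $E$-set $X$. Lemma \ref{bound}(ii), applied to $E$ with $s=0$, and (C3) give the upper bound.

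Now take $E$ of rank $\min\{\nu_p(a),\rk G\}$, so that $|E|$ divides $a$. Then $a/|E|$ copies of one orbit form an $E$-stable multiset of size $a$. If $a\leq|X|$, then $a/|E|$ different orbits form an $E$-stable subset of size $a$. By \eqref{orbits} and (C3), the bound is attained.
\end{proof}

\section{Indecomposable exterior powers}

This section is not needed later. We reduce the classification to two published results. For even $n$ with $2^m\leq n<2^{m+1}$, let $\mathcal I_n$ consist of the partitions $(n-k,k)$ such that
\[2^{i-1}\leq k<2^i\quad\text{and}\quad k\equiv(n-2^m)/2\pmod{2^{i-1}}\]
for some $1\leq i\leq m$. For odd $n$, put $\mathcal I_n=\varnothing$.
\begin{enumerate}
\item[(I1)] \cite[Theorem 2]{Gill}. For $\lambda\neq(n)$, the module $M^\lambda$ is indecomposable exactly when $p=2$ and $\lambda\in\mathcal I_n$, or $p>2$, $p\mid n$ and $\lambda=(n-1,1)$.
\item[(I2)] \cite[Theorem 1.4, Proposition 7.1]{GLOW}. For $p>2$ and $0<a<n$, the module $(\F_{\sym{n-a}}\boxtimes\mathrm{sgn}_{\sym a})\up{\sym n}$ is indecomposable exactly when $p\mid n$. It is then the signed Young module $Y((n-a,1^s)|(pb))$, where $a=pb+s$ and $0\leq s<p$.
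\end{enumerate}

\begin{thm}[{\cite[Theorem 4.6]{J}}]\label{indec}
Let $1<a\leq d=\dim M^\lambda$. The module $\Lambda^aM^\lambda$ is indecomposable in the following cases and no others.
\begin{enumerate}
\item[(i)] $a=d$. The module is $\mathrm{sgn}^{\otimes f/2}$, where $f$ counts the tabloids with $1$ and $2$ in different rows.
\item[(ii)] $p=2$, $a=d-1$ and $\lambda\in\mathcal I_n$. The module is $Y^\lambda$.
\item[(iii)] $p>2$, $p\mid n$, $\lambda=(n-1,1)$ and $a<n$. The module is the signed Young module in {\rm(I2)}.
\item[(iv)] $p=2$, $\lambda=(n-1,1)$ and $\overline{(n-a,a)}\in\mathcal I_n$. The module is $Y^{\overline{(n-a,a)}}$.
\end{enumerate}
\end{thm}

\begin{proof}
The transposition $(1,2)$ acts on the tabloids as a product of $f/2$ transpositions, which settles $a=d$. If $\lambda=(n-1,1)$ and $a<n$, then \eqref{orbits} gives $\Lambda^aM^\lambda\cong(\F_{\sym{n-a}}\boxtimes\mathrm{sgn}_{\sym a})\up{\sym n}$, and (I1) and (I2) apply. If $a=d-1$, then $\Lambda^aM^\lambda\cong (M^\lambda)^*\otimes\Lambda^dM^\lambda\cong M^\lambda\otimes\Lambda^dM^\lambda$, and (I1) applies.

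There remains the case $2\leq a\leq d-2$ with $\lambda\neq(n-1,1)$. If $\ell\geq3$, exchange a point of row $1$ of a tabloid with a point of row $2$, or with a point of row $3$. If $\ell=2$, exchange one point, or two points, between the rows. In either case we obtain two different symmetric non-diagonal matrices in $\mathcal M_\lambda$, and hence two orbits on $2$-sets of tabloids.

A permutation group of degree $d$ has at least as many orbits on $a$-sets as on $2$-sets \cite{LW}. (By Young's rule, the character of $\sym d$ on $a$-sets contains its character on $2$-sets; now take invariants.) So \eqref{orbits} has at least two terms.
\end{proof}

\section{The symmetric powers}

For a multiset $T$ of tabloids and $x\in\mathbf n$, let $T(x)=\{v(x):v\in T\}$ be the set of rows in which $x$ appears. Since $(gv)(gx)=v(x)$, we have
\begin{equation}\label{rows}
T(gx)=T(x)\quad\text{whenever }gT=T.
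\end{equation}

Put $e=\min\{\nu_p(a),\lfloor n/p\rfloor-\rho\}$ and fix a tabloid $u$. List $r_1$ points of its first row, then $r_2$ points of its second row, and so on. The list has $n-p\rho\geq pe$ entries. Cut its last $pe$ entries into consecutive blocks $B_1,\ldots,B_e$ of size $p$. Let $C_i$ consist of the points of row $i$ that lie in no block, and set
\[\eta=(|C_1|,\ldots,|C_\ell|,\underbrace{p,\ldots,p}_{e}).\]
This composition depends only on $\lambda$, $a$ and $p$.

\begin{prop}\label{symm}
We have $Y^{\eta^*}\mid M^\eta\mid S^aM^\lambda$. All three modules have complexity $\min\{\rho+\nu_p(a),\lfloor n/p\rfloor\}$.
\end{prop}

\begin{proof}
Let $E$ be generated by one $p$-cycle on each block. The size of the orbit $Eu$ divides $p^e$, and hence divides $a$. Let $T$ consist of $a/|Eu|$ copies of this orbit, and let $K$ be its stabilizer. Then
\[T(x)=\{i\}\ \text{ for }x\in C_i,\qquad T(x)=u(B_j)\ \text{ for }x\in B_j.\]
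As every $r_i<p$, each $u(B_j)$ has at least two elements. As $u$ is weakly increasing along the list, $\min u(B_j)<\max u(B_j)\leq\min u(B_k)$ for $j<k$. So the sets $\{i\}$ and $u(B_j)$ are all different, and \eqref{rows} gives the second inclusion in
\[\prod_i\sym{C_i}\times E\ \leq\ K\ \leq\ \prod_i\sym{C_i}\times\prod_j\sym{B_j}.\]
The first inclusion holds because $\prod_i\sym{C_i}$ fixes $u$ and commutes with $E$. The index of the left-hand group in the right-hand group is $((p-1)!)^e$, which is prime to $p$. Hence $M^\eta\mid\F_K\up{\sym n}\mid S^aM^\lambda$ by \eqref{index} and \eqref{orbits}.

Since $pq_i\leq|C_i|\leq\lambda_i$, we have $\rk\sym\eta=\rho+e$. This equals the upper bound for $c_{\sym n}(S^aM^\lambda)$ in Lemma \ref{bound}(ii), and Lemma \ref{star}(i) finishes the proof.
\end{proof}

\begin{rem}
The projectivity criteria of \cite[Section 3]{J} follow. By Proposition \ref{symm}, $S^aM^\lambda$ is projective exactly when $n<p$, or $p\nmid a$ and $\lambda_1<p$. By \eqref{orbits}, $\Lambda^aM^\lambda$ fails to be projective exactly when some $g$ of order $p$ stabilizes an $a$-set of tabloids. This says that $a=x+py$ with $x,y\geq0$, where $g$ fixes at least $x$ tabloids and moves at least $py$.
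\end{rem}

\section{The exterior squares}

Let $m\in\{1,p\}$, and let $i\neq j$ satisfy $\lambda_i,\lambda_j\geq m$. Subtract $m$ from $\lambda_i$ and from $\lambda_j$ to obtain a composition $\gamma$. Appending parts to $\gamma$, put
\[\eta=(\gamma,m,m),\qquad\sigma=(\gamma,2m).\]

\begin{lem}\label{exchange}
If $p=2$, then $Y^{\sigma^*}\mid\Lambda^2M^\lambda$. If $p>2$, then $Y^{\eta^*}\mid\Lambda^2M^\lambda$.
\end{lem}

\begin{proof}
Take a tabloid $u$, and obtain $v$ by exchanging an $m$-subset $B$ of row $i$ with an $m$-subset $B'$ of row $j$. By Lemma \ref{pairs}, the stabilizers $L$ of $(u,v)$ and $K$ of $\{u,v\}$ satisfy
\[L=H\times\sym B\times\sym{B'}\ <\ K=H\times(\sym m\wr C_2)\ \leq\ J:=H\times\sym{B\cup B'},\]
where $H$ is a Young subgroup of type $\gamma$ on the remaining points. The groups $L$ and $J$ have types $\eta$ and $\sigma$. The module $W=\varepsilon_{\{u,v\}}\up{\sym n}$ is a summand of $\Lambda^2M^\lambda$.

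If $p=2$, then $W=\F_K\up{\sym n}$ and $|J:K|$ is $1$ or $3$. So $Y^{\sigma^*}\mid M^\sigma\mid W$ by \eqref{index}.

Let $p>2$. We claim that $\F_K\up J\cong\F_J\oplus N$, where either $N=0$ or $c_J(N)<\rk L$. For $m=1$ we have $K=J$, so assume $m=p$. Then $J/K$ is the set of splittings of $B\cup B'$ into two unordered halves. Let $Q=Q_H\times C_p\times C_p$ be a Sylow $p$-subgroup of $L$; it is also one of $J$. As $|Q|$ is odd, a $Q$-fixed splitting has $Q$-stable halves, so it is $\{B,B'\}$. Thus $|J:K|\equiv1\pmod p$, and $\F_J$ splits off. By the Krull--Schmidt theorem, the complement $N$ restricts to $Q$ as the permutation module on the other splittings. Their stabilizers in $Q$ contain $Q_H$ but not $C_p\times C_p$, so have rank at most $\rk H+1<\rk L$. The claim follows from (C1)--(C3).

Since $\F_L\up K\cong\F_K\oplus\varepsilon_{\{u,v\}}$, we obtain
\[M^\eta\cong M^\sigma\oplus N\up{\sym n}\oplus W.\]
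By Lemma \ref{star}(i), $Y^{\eta^*}$ is a summand of $M^\eta$ of complexity $\rk L$, so it is not a summand of $N\up{\sym n}$. Write $m=p^k$. Then $\sigma[k]=(\gamma[k],2)$ has fewer non-zero parts than $\eta[k]=(\gamma[k],1,1)$, so $\overline{\sigma[k]}\ntrianglelefteq\overline{\eta[k]}$. By Lemma \ref{star}(ii), $Y^{\eta^*}\nmid M^\sigma$. Therefore $Y^{\eta^*}\mid W$.
\end{proof}

For $\lambda\neq(n)$, choose $(i,j,m)$ by the first of the following rules that applies.
\begin{enumerate}
\item[(a)] If at least two parts are prime to $p$, let $i,j$ index the first two of them, and let $m=1$.
\item[(b)] If $\lambda_2\geq p$, let $(i,j,m)=(1,2,p)$.
\item[(c)] Otherwise, let $(i,j,m)=(1,2,1)$.
\end{enumerate}
In case (c), all parts after the first are less than $p$. Since (a) fails, $\ell=2$ and $p\mid\lambda_1$.

\begin{prop}\label{ext}
With this choice, let $\mu=\sigma^*$ if $p=2$ and $\mu=\eta^*$ if $p>2$. Then $Y^\mu\mid\Lambda^2M^\lambda$, and both modules have the following complexity:
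\[\begin{array}{c|ccc}
 &\text{\rm(a)}&\text{\rm(b)}&\text{\rm(c)}\\\hline
p=2&\rho+1&\rho&\rho\\
p>2&\rho&\rho&\rho-1
\end{array}\]
\end{prop}

\begin{proof}
The rows of the table are $\rk\sym\sigma$ and $\rk\sym\eta$, respectively. By Lemmas \ref{star}(i) and \ref{exchange}, it remains to see that they bound $c_{\sym n}(\Lambda^2M^\lambda)$ from above. Lemma \ref{bound}(ii) does this in five of the six cases; note that $\rho=\lfloor n/2\rfloor$ in (b) and (c) when $p=2$.

In case (c) with $p>2$, an ordered pair of distinct tabloids has a stabilizer of type $(\lambda_1-x,x,x,\lambda_2-x)$ with $1\leq x\leq\lambda_2<p$. This group has rank $\rho-1$, and has index at most $2$ in the stabilizer of the unordered pair. Now apply \eqref{orbits}.
\end{proof}

Propositions \ref{symm} and \ref{ext} prove Theorem \ref{B}.

\section{Proof of Theorem \ref{C}}

Here $n=pb$ for an integer $b$, and $\rho=b-1$. Proposition \ref{symm} gives $c_{\sym n}(S^pM^\lambda)=b$, so some multiset of $p$ tabloids has a stabilizer of rank $b$.

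\begin{lem}\label{single}
The multisets of $p$ tabloids whose stabilizers have rank $b$ form a single $\sym n$-orbit. They have no repeated members, and their stabilizers are conjugate to $\sym\mu$.
\end{lem}

\begin{proof}
Let an elementary abelian $p$-group $E$ of rank $b$ stabilize such a multiset $T$. By Lemma \ref{bound}(i), $|E:E_u|$ divides $p$ for some $u\in T$. Since $\rk E_u\leq b-1$, this index is $p$. Hence $T=Eu$ and $\rk E_u=b-1$.

Let $B\subseteq\mathbf n$ be the set of points fixed by $E_u$. The $p$-group $E_u$ preserves each row of $u$, so $B$ contains at least $r_i$ points of row $i$. Thus $|B|\geq\sum_ir_i=p$. On the other hand, $E_u$ acts faithfully on $\mathbf n\setminus B$, so $b-1\leq(n-|B|)/p$. Therefore $|B|=p$, and $C_i=u^{-1}(i)\setminus B$ has size $pq_i$ for each $i$.

Being abelian, $E$ preserves $B$. Its rank is too large for it to act faithfully on the $n-p$ other points, so it contains a $p$-cycle $c$ with support $B$. As $c\notin E_u$, we have $T=\langle c\rangle u$. Exactly $p$ tabloids have $C_i$ inside row $i$ for every $i$, because such a tabloid is determined by the point of $B$ placed in the row with remainder $1$. So $T$ consists of all of them.

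Thus $T$ is determined by the decomposition $(C_1,\ldots,C_\ell,B)$ of $\mathbf n$, and all decompositions with these sizes are conjugate. The stabilizer of $T$ contains $\prod_i\sym{C_i}\times\sym B$, and equals it by \eqref{rows}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{single} and \eqref{orbits}, both choices of $V$ satisfy $V\cong M^\mu\oplus N$, where $c_{\sym n}(N)<b=c_{\sym n}(M^\mu)$. So the indecomposable summands of $V$ of complexity $b$ are those of $M^\mu$. By Theorem \ref{HN}, a Young module has complexity $b$ exactly when its label is $p\kappa$ for some $\kappa\vdash b$. By Theorem \ref{donkin}, $Y^{p\kappa}\mid M^\mu$ exactly when there are compositions $\alpha_k$ with
\begin{equation}\label{labels}
\mu=\sum_{k\geq0}p^{k+1}\alpha_k,\qquad|\alpha_k|=|\kappa(k)|,\qquad\overline{\alpha_k}\unlhd\kappa(k).
\end{equation}
This proves the theorem.
\end{proof}

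\section{Conjugacy of certain $p$-subgroups of $\sym n$}

For a partition $\alpha$ into powers of $p$, let $P_\alpha$ be a Sylow $p$-subgroup of $\sym\alpha$. It is a direct product of transitive groups on disjoint sets of sizes $\alpha_1,\alpha_2,\ldots$.

A \emph{type} is a pair $(\alpha,\beta)$ of partitions into powers of $p$ such that $|\alpha|+2|\beta|=n$ and either $\beta=\varnothing$, or $p=2$ and $\beta$ has at least two parts. Define subgroups of $\sym n$ by
\[P(\alpha,\varnothing)=P_\alpha,\qquad P(\alpha,\beta)=P_\alpha\times(P_\beta\wr C_2)\quad(\beta\neq\varnothing).\]
The wreath product acts on two copies of the $|\beta|$ points permuted by $P_\beta$. One-part $\beta$ are excluded because $P_{(2^k)}\wr C_2$ is a Sylow $2$-subgroup of $\sym{2^{k+1}}$.

\begin{thm}\label{conj}
Groups $P(\alpha,\beta)$ of different types are not conjugate in $\sym n$.
\end{thm}

\begin{proof}
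Call an orbit $\Delta$ of a subgroup $P\leq\sym n$ \emph{isolated} if the elements of $P$ supported on $\Delta$ act transitively on $\Delta$. Conjugation preserves this property.

In $P(\alpha,\beta)$, the orbits of the factor $P_\alpha$, including those of size $1$, are isolated. The other orbits are the sets $\Delta_i\cup\Delta_i'$, where $\Delta_i$ and $\Delta'_i$ are the two copies of an orbit of $P_\beta$. If there are any, then there are at least two. An element outside $P_\alpha\times P_\beta\times P_\beta$ moves every point of all of them. So an element supported on $\Delta_i\cup\Delta_i'$ lies in $P_\alpha\times P_\beta\times P_\beta$ and preserves $\Delta_i$. Hence these orbits are not isolated.

Thus $\alpha$ lists the sizes of the isolated orbits, and $2\beta$ lists the sizes of the others.
\end{proof}

\section{Proof of Theorem \ref{D}}

Given a composition $\eta$, let $\pi(\eta)$ be the partition with $|\eta[k]|$ parts equal to $p^k$ for each $k$. Then $P_{\pi(\eta)}$ is conjugate to a Sylow $p$-subgroup of $\sym\eta$.

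We attach a type $\tau(A)$ to each $A=(a_{ij})\in\mathcal M_\lambda$. If $p=2$ and $A$ is symmetric and not diagonal, put $\alpha=\pi((a_{ii})_i)$, $\beta=\pi((a_{ij})_{i<j})$ and
\[\tau(A)=\begin{cases}(\alpha,\beta),&\text{if $\beta$ has at least two parts},\\
(\overline{(\alpha,2\beta_1)},\varnothing),&\text{if $\beta=(\beta_1)$}.\end{cases}\]
In every other case, put $\tau(A)=(\pi((a_{ij})_{i,j}),\varnothing)$. Note that $\tau(A)=\tau(A^t)$.

Let $\mathcal R_\lambda$ be the set of all classes $\{A,A^t\}$ in $\mathcal M_\lambda$. Let $\mathcal X_\lambda$ consist of the non-diagonal classes if $p=2$, and of the non-symmetric classes if $p>2$. The following is \cite[Theorem 9.10]{J}, with its conjugacy classes of vertices labelled by types.

\begin{thm}\label{scott}
Every Scott summand of $S^2M^\lambda$ or $\Lambda^2M^\lambda$ has a vertex $P(\tau)$ for a unique type $\tau$. Moreover:
\begin{enumerate}
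\item[(i)] The multiplicity of $Sc(P(\tau))$ in $S^2M^\lambda$ is the number of classes of type $\tau$ in $\mathcal R_\lambda$.
\item[(ii)] Its multiplicity in $\Lambda^2M^\lambda$ is the number of classes of type $\tau$ in $\mathcal X_\lambda$.
\item[(iii)] For $\lambda\neq(n)$, the module $\Lambda^2M^\lambda$ has no Scott summand exactly when $p>2$ and $\ell=2$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{pairs}, the terms of \eqref{orbits} are indexed by $\mathcal R_\lambda$ for $S^2M^\lambda$, and by the non-diagonal classes for $\Lambda^2M^\lambda$. The same lemma shows that the stabilizer $K$ belonging to $A$ has a Sylow $p$-subgroup conjugate to $P(\tau(A))$. It also shows that the sign character $\varepsilon_{\{u,v\}}$ of a non-diagonal class is trivial exactly when the class lies in $\mathcal X_\lambda$.

By Frobenius reciprocity, a module induced from a one-dimensional $\F K$-module has a one-dimensional space of fixed vectors if that module is trivial, and no non-zero fixed vector otherwise. Every Scott module has a non-zero fixed vector. So a term of the first kind has exactly one Scott summand, namely $Sc(P(\tau(A)))$, and a term of the second kind has none. By Theorem \ref{conj}, different types give non-isomorphic Scott modules. This proves everything except (iii).

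For (iii), $\mathcal X_\lambda$ is non-empty if $p=2$, since there are two distinct tabloids. If $\ell=2$, every matrix in $\mathcal M_\lambda$ is symmetric. If $\ell\geq3$, moving one point cyclically from each of three rows to the next gives a non-symmetric matrix.
\end{proof}

For example, let $p=2$ and $\lambda=(3,3)$. The matrices $\left(\begin{smallmatrix}3-x&x\\x&3-x\end{smallmatrix}\right)$ with $x=0,1,2,3$ have types
\[((2,2,1,1),\varnothing),\qquad((2,2,2),\varnothing),\qquad((4,1,1),\varnothing),\qquad(\varnothing,(2,1)).\]
So $S^2M^{(3,3)}$ has four Scott summands, no two isomorphic, and the last three are the Scott summands of $\Lambda^2M^{(3,3)}$.

\end{document}
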